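\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\sc Proof:\ }}{\hfill$\Box$\medskip}
\def\PP{{\bf P}}\def\EE{{\bf E}}\def\ZZ{{\bf Z}}
\def\l{\lambda}\def\L{\Lambda}\def\s{\sigma}\def\r{\rho}\def\g{\gamma}
\def\h{\eta}\def\w{\omega}\def\t{\tau}\def\e{\varepsilon}\def\D{\Delta}
\def\KK{{\cal K}}\def\DD{{\cal D}}\def\GG{{\cal G}}\def\FF{{\cal F}}
\def\cE{{\cal E}}\def\tO{\widetilde O}\def\dtv{d_{TV}}\def\law{{\cal L}}
\def\Po{{\rm Po}}\def\av{\mathop{\rm av}\nolimits_y}

\title{The exact error exponent for distances\\ in discrete small worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A discrete small world is a ring lattice with random shortcuts added. Barbour and Reinert used a branching process to approximate the distribution of the distance between two random vertices. Their error bound is never smaller than $N^{-1/7}$, where $N$ is about twice the mean number of shortcuts. We determine the true exponent. Up to logarithmic factors, the total variation error is bounded above and below by $N^{-\g}$, for an explicit~$\g$. The exponent equals~$1$ until the shortcuts reach a critical density, beyond which an oscillation of period two dominates the error.
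\end{abstract}

\section{Introduction}

Watts and Strogatz~\cite{WS} observed that a few random long range edges greatly reduce the distances in a lattice. A related epidemic model had been studied by Ball, Mollison and Scalia-Tomba~\cite{BMS}. For a circle with random chords, Newman, Moore and Watts~\cite{NMW} computed typical distances heuristically, and Barbour and Reinert~\cite{BR01} proved a distributional approximation. In~\cite{BR06}, the same authors treated the graph distance in a ring lattice with shortcuts. They grew neighbourhoods of two vertices until they met, and compared each with a branching process. The resulting error bound is of order $N^{-1/7}\log N$ when shortcuts are sparse, and is weaker when they are dense.

Later work has followed the growth of a single neighbourhood. Chatterjee and Durrett~\cite{CD} showed, for the gossip process of Aldous~\cite{Al}, that the covered fraction follows a deterministic curve with a random time shift. Barbour and Reinert~\cite{BR13a} extended this to small worlds on manifolds, with an error that is some negative power of the size, and Barbour and R\"ollin~\cite{BRo} proved a central limit theorem for the gossip process. Komj\'athy and Vadon~\cite{KV} found the limit law of distances in the ring with exponential edge weights. To our knowledge, the bound of~\cite{BR06} for the graph distance has not been improved.

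In this paper, we find the exact exponent of the error, uniformly in the parameters. In the sparse case it is~$1$ rather than~$1/7$. Stopping two neighbourhoods half way introduces errors of order $N^{-1/2}$, so we instead grow one neighbourhood and compare its generator with that of the branching process. The branching process and its Poincar\'e equation are taken from~\cite{BR06}. We also use the coupling by ghosts of Ball and Donnelly~\cite{BD}, a backward exploration as in~\cite{BR13b}, and a discrete form of the integral equation in \cite{Al,CD,BR13a}. The comparison itself follows Lindeberg's replacement method. Its main ingredient here is a martingale, built from the classical Kolmogorov--Johnson--Mehl--Avrami covering formula, which accounts exactly for overlaps.

\section{The ring with shortcuts: description}

The network has vertex set $\ZZ/\L\ZZ$. Two vertices are joined if their cyclic distance is at most~$k$. Each remaining pair is joined by a shortcut with probability $\s/\L$, independently. All edges have length~$1$, and $D$ denotes the distance between two independent uniform vertices $P$ and~$P'$. We write
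$$
\r:=k\s,\qquad N:=\L\s,
$$
and assume that $N\ge3$. Let $\l>1$ and $\l_2<0$ be the roots of $(z-1)(z-\s)=2\r$, and put $\h:=\l-1$. Then
\begin{equation}\label{basic}
\l+\l_2=1+\s,\qquad \s<\h\le2\r=\h(\l-\s)\le\h\l .
\end{equation}

A neighbourhood of $P$ is a union of arcs, called islands, each started by a shortcut. An island of age $j\ge0$ has $a(j):=2kj+1$ vertices. Of these, $b(j):=a(j)-a(j-1)$ are new, where $a(j):=0$ for $j<0$. From~(\ref{basic}),
\begin{equation}\label{malthus}
\s\sum_{j\ge0}b(j)\l^{-j}=\l .
\end{equation}
Ignoring overlaps gives a branching process. It has $n_r$ islands in generation~$r$, with $n_0=1$. Writing
$$
Z_t:=\sum_{r\le t}n_r,\qquad S_t:=\sum_{r\le t}n_ra(t-r),\qquad Y_t:=S_t-S_{t-1},
$$
we take $n_{t+1}\sim\Po(\s Y_t)$, given the past. The process
$$
W_t:=\l^{-t}\{n_t+(\l-\s)Z_{t-1}\}
$$
is a martingale, since $W_{t+1}-W_t=\l^{-t-1}(n_{t+1}-\s Y_t)$. Moreover,
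\begin{equation}\label{Wbounds}
Z_t\le\l^tW_t\le\l Z_t,\qquad \s Y_t\le2\r Z_t\le\h\l^{t+1}W_t .
\end{equation}
Hence $\EE n_t\le\h\l^t$ for $t\ge1$, and the limit $W$ satisfies ${\rm Var}(W\mid n_0,\dots,n_t)\le\l^{-t}W_t$. In particular, $\EE W=1$ and $\EE W^2\le2$.

With $W'$ an independent copy of $W$, define the distribution of $D^*$ by
\begin{equation}\label{Dstar}
\PP[D^*>t]=\EE\exp\{-\theta_tWW'\},\qquad
\theta_t:=\frac{\l^{t+2}}{(\l-\l_2)N},\qquad t\in\ZZ .
\end{equation}
Note that $(1+\s)/N\le\theta_0\le\l/N$. Finally, set
$$
\kappa:=\max\{1,|\l_2|\},\qquad \g:=1-\frac{\log\kappa}{\log\l},\qquad Q:=2\l\log N .
$$
The following theorem collects Theorem~\ref{upper}, Corollary~\ref{lower} and Lemma~\ref{binomial}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $\L$, $k$ and $\s$ with $N^\g\ge Q^C$,
$$
Q^{-C}N^{-\g}\ \le\ \dtv(\law(D),\law(D^*))\ \le\ Q^CN^{-\g}.
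$$
The lower bound also holds for the Kolmogorov distance. Both bounds remain true if, as in~\cite{BR06}, the branching process has ${\rm Bi}(\L Y_t,\s/\L)$ rather than Poisson births.
\end{theorem}

Evaluating the quadratic at $z=-1$ shows that
$$
\g=1\quad\hbox{if and only if}\quad (k-1)\s\le1 .
$$
Otherwise, $\g=\log(\l/|\l_2|)/\log\l\ge(1+\s)/(\l\log\l)$. Since $\l\le1+\s+\sqrt{2\r}$, the hypothesis of the theorem holds for all large~$N$ if $\r\le(\log N)^{2-\e}$, for any fixed $\e>0$. In this whole range, the error is $N^{-\g}$ up to powers of $\log N$.

For comparison, Theorems 4.1 and~5.6 of~\cite{BR06}, which we quote from the arXiv version, assume that $\r$ is bounded. They state an error of order
$$
N^{-\g'/(4-\g')}\log N,\qquad \g':=\min\{\g,1/2\}.
$$
Thus the exponent rises from $1/7$ to~$1$ when $(k-1)\s\le1$, and it is always multiplied by at least~$7/2$. Theorem~\ref{parity} identifies the term responsible for the lower bound when $\g<1$. It is proportional to $\l_2^t/N$, and so alternates in sign. We do not determine the correct power of~$Q$, and we obtain nothing when $N^\g<Q^C$.

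In the arXiv version of~\cite{BR06}, the coefficient of $WW'$ exceeds $\theta_t$ by the factor $1+1/(\l-\l_2)$. That value is too large: for small $\theta_t$, it conflicts with the first moment bound $\PP[D\le t]\le\EE S_t/\L$. It comes from counting all overlaps between two families of islands, including nested ones. The need to exclude these is explained in \cite[Section~1]{BR13a}, and we claim no credit for the adjustment.

\section{The covering recursion: proofs}

We assume from now on that $N^\g\ge Q^C$. We write $u\lesssim v$, or $u=\tO(v)$, if $|u|\le Q^cv$ for an absolute constant~$c$. Constants $c_1,c_2,c_3$ and $C$ will be chosen in this order, each large in terms of its predecessors. Implied constants may depend on $c_1$ and~$c_2$. They do not depend on $c_3$ before~(\ref{estar}), and they never depend on~$C$. Since $N\ge Q^C$, each power of $Q$ that occurs is negligible compared with each positive power of $N$ that occurs. We fix the time horizon $H:=\lceil10\log N/\log\l\rceil$, for which
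\begin{equation}\label{Hbounds}
\h H\le6Q,\qquad \s a(H)\le4Q^2 .
\end{equation}

We begin with the Laplace transform $\phi(z):=\EE e^{-zW}$.

\begin{lemma}\label{laplace}
For $\Re z>0$, we have $|1-\phi(z)|\le|z|$, $|1-\phi(z)-z|\le|z|^2$ and
\begin{equation}\label{poincare}
\phi(z)=\exp\Big\{-\s\sum_{r\ge1}b(r-1)\big(1-\phi(z\l^{-r})\big)\Big\}.
\end{equation}
Also $\phi(1/2)\le3/4$, and $\phi(x)\le(\l^2/x)^{1/4}$ for $x>0$.
\end{lemma}

\begin{proof}
The first two bounds follow from $\EE W=1$ and $\EE W^2\le2$, and they give $\phi(1/2)\le3/4$. Let $r_i$ be the generations of the children of the first island, and $W^{(i)}$ their martingale limits. Fatou's lemma gives $W\ge\sum_i\l^{-r_i}W^{(i)}$. By~(\ref{malthus}), both sides have mean~$1$, so they are equal, and (\ref{poincare}) follows. At least $\log(x/\l^2)/\log\l$ values of $r\ge2$ satisfy $x\l^{-r}\ge1/2$. Each contributes at least $2\r/4\ge(\log\l)/4$ to $-\log\phi(x)$.
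\end{proof}

Sequences are indexed by $t\in\{0,\dots,H\}$ and are taken to vanish for $t<0$. We write $\D u_t:=u_t-u_{t-1}$, so that $\D u_0=u_0$. Define
$$
(\KK u)_t:=\s\sum_{j=0}^{t-1}b(t-1-j)u_j,\qquad\hbox{so that}\quad
(\D\KK u)_t=\s u_{t-1}+\s(2k-1)u_{t-2}.
$$
For a complex sequence $F$, let $v[F]$ be the solution of the \emph{covering recursion}
\begin{equation}\label{cover}
1-v_t=(1-F_t)\exp\{-(\KK v)_t\}.
\end{equation}
Each $v_t[F]$ is an entire function of $F$. The linearized equation $u=F+\KK u$ has the solution $u=G*\D F$, where $*$ denotes convolution and
$$
G_j:=\frac{\l^{j+1}-\l_2^{j+1}}{\l-\l_2}.
$$
With $\alpha:=\l/(\l-\l_2)\le1$, we have $0\le G_j\le\l^j$ and $|G_j-\alpha\l^j|\le\kappa^j$. We split the linear solution into its dominant part and a remainder, by writing
$$
w(F):=\alpha\sum_{t=0}^H\l^{-t}\D F_t,\qquad \cE_t(F):=(G*\D F)_t-\l^tw(F).
$$
Our aim is to compare $v[F]$ with $v^*(w(F))$, where $v^*_t(w):=1-\phi(w\l^t)$.

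Fix $\w$ with $1/N\le\w\lesssim1/N$, and put
$$
x_t:=\w\l^t,\qquad m_t:=Nx_t,\qquad s_*:=\max\{s\in\ZZ: x_s^\g\le Q^{-c_3}\}.
$$
Then $1\le s_*\le H/10$. For integers $0\le s\le s_*$, define
$$
\|F\|_s:=\sum_{t=0}^H\frac{|\D F_t|}{x_{t\wedge s}},\qquad
\DD_s:=\{F:\ \|F\|_s\le Q^{c_2},\ |w(F)-\w|\le\w/2\}.
$$
Note that $|w(F)|\le\w\|F\|_s$, and that $\|F\|_s$ is nonincreasing in~$s$.

\begin{lemma}\label{flow}
There is a constant $c_0$, not depending on $c_3$, such that the following hold for $0\le s\le s_*$, $F\in\DD_s$ and $w=w(F)$. First,
\begin{equation}\label{flow1}
\sum_{t=0}^H|\D v^*_t(w)|\le2,\qquad
\sum_{t=0}^H|\D v_t[F]-\D v_t^*(w)|\lesssim x_s^\g .
\end{equation}
Secondly, if $x_t\le Q^{-c_0}$, then
\begin{equation}\label{flow2}
v_t[F]-v^*_t(w)=\cE_t(F)+\tO(x_tx_s\kappa^t).
\end{equation}
\end{lemma}

\begin{proof}
The first sum in~(\ref{flow1}) is at most
$$
\int_0^\infty|w|\,\EE\{We^{-yW\Re w}\}\,dy\le|w|/\Re w\le2 .
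$$

Put $\beta_t:=x_{t\wedge s}\kappa^{(t-s)_+}$. This sequence satisfies $\beta_{t+1}\ge\kappa\beta_t$ and $\beta_t\le\min\{x_t,x_s\kappa^t\}$. Since $\kappa=\l^{1-\g}$, also $\beta_t\le x_s^\g$ whenever $x_t\le1$. The bounds on $G$ give
$$
|\cE_t(F)|\le\sum_{r\le t}\kappa^{t-r}|\D F_r|+\sum_{r>t}\l^{t-r}|\D F_r|\le Q^{c_2}\beta_t .
$$
As $|F_t|\le Q^{c_2}x_{t\wedge s}\le1/2$, we can set $f:=-\log(1-F)$. Then $1-v[F]=e^{-\ell}$, where
$$
\ell=f+\KK(1-e^{-\ell}).
$$
By~(\ref{poincare}), $1-v^*(w)=e^{-\ell^*}$, where $|\ell_t^*|\le|w|\l^t$ and
$$
\ell^*=f^*+\KK(1-e^{-\ell^*}),\qquad f^*_t:=\s\sum_{j<0}b(t-1-j)\{1-\phi(w\l^j)\}.
$$
Let $f^0$ be defined like $f^*$, with $w\l^j$ in place of $1-\phi(w\l^j)$. Then $(G*\D f^0)_t=w\l^t$, by~(\ref{malthus}). Both $f^*$ and $f^0$ are constant in $t\ge1$, with $f^*\lesssim\w$ and $f^*-f^0\lesssim\w^2$. Writing $\e:=\ell-\ell^*$ and $\chi(z):=1-e^{-z}-z$, we obtain
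\begin{equation}\label{duhamel}
\e-\cE(F)=G*\D(f-F)-G*\D(f^*-f^0)+G*\D\KK\{\chi(\ell)-\chi(\ell^*)\}.
\end{equation}
Since $\D(f-F)_r\lesssim x_r|\D F_r|$, the first term on the right is $\tO(x_t\beta_t)$ at time~$t$. So is the second.

Let $t_1$ be the last time with $x_t\le Q^{-c_0}$. We show by induction that $|\e_t|\le2Q^{c_2}\beta_t$ for $t\le t_1$. If this holds for all $j<t$, then $\chi(\ell_j)-\chi(\ell^*_j)\lesssim x_j\beta_j$. The last term in~(\ref{duhamel}) is therefore
$$
\tO\Big(\r\sum_{j<t}\l^{t-j}x_j\beta_j\Big)=\tO(\r Hx_t\beta_t)=\tO(x_t\beta_t).
$$
Hence $\e_t=\cE_t(F)+\tO(x_t\beta_t)$, which closes the induction if $c_0$ is large. As $v-v^*=\e+\chi(\ell)-\chi(\ell^*)$, this proves~(\ref{flow2}). It also gives $\e_t\lesssim x_s^\g$ for $t\le t_1$.

For later times, we use the equation
\begin{equation}\label{diffeq}
\D\e=\D(f-f^*)+\D\KK\{e^{-\ell^*}(1-e^{-\e})\},
\end{equation}
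in which $|e^{-\ell^*_j}|\le\phi(x_j/2)$ and $\sum_t|\D(f-f^*)_t|\lesssim x_s$. Put $M_t:=\max_{j\le t}|\e_j|$. As long as $M_{t-1}\le1$, we have
$$
M_t\le M_{t-1}\{1+4\r\,\phi(x_{t-2}/2)\}+|\D(f-f^*)_t| .
$$
Each factor in braces is at most $1+2\h\l\le\l^3$. The product of those with $t>t_1$ and $x_{t-2}\le2\l^{10}$ is thus $\tO(1)$. By Lemma~\ref{laplace}, the sum of $4\r\,\phi(x_{t-2}/2)$ over all later $t$ is at most $2\h\l^{-1}/(1-\l^{-1/4})\le8$. Hence $M_t\lesssim x_s^\g\le Q^{-c_3}$. For $c_3$ large this is at most~$1$, and so the bound continues up to $t=H$.

Now (\ref{diffeq}) gives $\sum_t|\D\e_t|\lesssim x_s+\r HM_H\lesssim x_s^\g$. Since $v-v^*=e^{-\ell^*}(1-e^{-\e})$, and $e^{-\ell^*}$ has bounded variation, (\ref{flow1}) follows.
\end{proof}

Working with complex $F$ allows us to deduce bounds on derivatives. Define the convex set
$$
\DD'_s:=\{F:\ \|F\|_s\le Q^{c_2}-1,\ |w(F)-\w|\le\w/4\},
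$$
and write $R_B(F,\delta):=B(F+\delta)-B(F)-B'(F)\delta$.

\begin{lemma}\label{cauchy}
Let $B$ be analytic, with $|B|\le M$ on $\DD_s$. Suppose that $F$, $F+\delta$, $F^*$ and $F^*+\delta^*$ lie in $\DD'_s$, and that $\|\delta\|_s,\|\delta^*\|_s\le u\le1$. Then
\begin{gather*}
B(F)-B(F^*)\lesssim M\|F-F^*\|_s,\qquad R_B(F,\delta)\lesssim Mu^2,\\
R_B(F,\delta)-R_B(F^*,\delta^*)\lesssim M\{u^2\|F-F^*\|_s+u\|\delta-\delta^*\|_s\}.
\end{gather*}
\end{lemma}

\begin{proof}
The ball of radius $1/4$ about any point of $\DD'_s$ lies in $\DD_s$. By Cauchy's estimates, the first three derivatives of $B$ have norm $O(M)$ on $\DD'_s$. Now use $R_B(F,\delta)=\int_0^1(1-y)B''(F+y\delta)[\delta,\delta]\,dy$.
\end{proof}

\section{The ring with shortcuts: proofs}

It is convenient to replace the shortcut probability by $1-e^{-\s/\L}$, so that each pair carries a $\Po(\s/\L)$ number of shortcuts. We work with this version until the proof of Theorem~\ref{upper}.

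We construct the branching process and the network together. The islands of generation $r$ arrive during the time interval $(r-1,r]$, in a Poisson process of rate $\s Y_{r-1}$. Each has an independent uniform centre, and at integer time $t\ge r$ it occupies the arc of radius $k(t-r)$ about that centre. The first island is centred at $P$ and is \emph{real}. Let $A_t$ be the union of the arcs of the real islands at time~$t$, and put $U_t:=|A_t\setminus A_{t-1}|\le Y_t$. An island of generation $r$ is declared real with probability $U_{r-1}/Y_{r-1}$, and is otherwise a \emph{ghost}.

Each vertex outside $A_t$ then receives an independent $\Po(\s U_t/\L)$ number of real centres in generation $t+1$, and centres inside $A_t$ have no effect on later sets. So $(A_t)$ has the law of the sequence of balls about $P$, and $D=\min\{t:P'\in A_t\}$. Let $\FF_s$ denote the history up to time~$s$, which does not include~$P'$. We extend $Z_s$ to real $s$ by counting arrivals, and $W_s$ as the martingale with compensated jumps $\l^{-\lceil s\rceil}$.

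We use Freedman's inequality in the following form \cite[Lemma~2.1]{vdG}. If a martingale $X$ has $X_0=0$ and jumps of size at most~$u$, then
\begin{equation}\label{freedman}
\PP[\,|X_s|\ge y\hbox{ and }\langle X\rangle_s\le v\hbox{ for some }s]\le2\exp\{-y^2/(2v+2uy)\}.
\end{equation}

\begin{lemma}\label{growth}
Let $K:=\lceil Q^{c_1}\rceil$, and let $\t$ be the first integer $t$ with $Z_t\ge K$.
\begin{enumerate}
\item There is an event $\GG$, determined by $n_0,\dots,n_\t$ and of probability at least $1-N^{-3}$, on which $\t\lesssim1/\h$ and $Z_\t\lesssim1$.
\item Given the past up to an integer time $t$ with $Z_t\ge K$, the probability that $|W_s-W_t|\ge W_t/8$ for some $s\ge t$ is at most $N^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By time $\lceil4K/\h\rceil+1$, the first island alone has a Poisson number of children with mean at least~$4K$. After the $K$th arrival, the rest of that generation is dominated by a $\Po(2\r K)$ variable. Poisson tail bounds give Part~1. For Part~2, note that $\l^tW_t\ge K$. By~(\ref{Wbounds}), until the deviation occurs the jumps are at most $W_t/K$ and the predictable variation is at most $2W_t^2/K$. Now apply~(\ref{freedman}).
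\end{proof}

Let $\GG'\subset\GG$ be the event on which, in addition, the arcs of the first $Z_\t$ islands are still disjoint at time $\t+H$. On $\GG$ we have $a(\t+H)/\L\lesssim1/N$, so that $\PP[\GG']=1-\tO(1/N)$. On $\GG'$ there are no ghosts up to time~$\t$.

\emph{Until the end of Proposition~\ref{reduction}, we condition on $\FF_\t$, assume that $\GG'$ holds, and shift the clock so that $\t$ becomes time~$0$.} The shift applies to $n,Z,S,Y,A,U,\FF,D$ and~$D^*$. In terms of the original martingale, put $\w_s:=\theta_\t W_{\t+s}$, and take $\w:=\w_0$ in the notation of Section~3. Then $K/N\le\w\lesssim1/N$, and
$$
\PP[D^*\le t\mid\w_\infty]=v_t^*(\w_\infty).
$$

For real $0\le s\le s_*$, consider the islands that have arrived by time~$s$. Let $p_s(t)$ be the fraction of the ring that the real ones cover at time~$t$. Let $p_s^*(t)$ be the sum of the sizes of all of them at time~$t$, divided by~$\L$. Put
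$$
h_s(t):=\frac\s\L\Big\{a(t-1)S_{-1}+\int_0^sa(t-\lceil u\rceil)U_{\lceil u\rceil-1}\,du\Big\},
$$
and define $h^*_s$ in the same way, with $Y$ in place of~$U$. The two processes that we compare take values in the space of sequences. They are
$$
F_s:=1-(1-p_s)e^{h_s},\qquad F^*_s:=p^*_s-h^*_s .
$$
Write $r=\lceil s\rceil$. Any arrival at time $s$ adds $\delta^*(t):=a(t-r)/\L$ to $F^*$. A real arrival with centre $y$ adds to $F$ the sequence $\delta^y$, where $\delta^y(t)$ is $e^{h_s(t)}$ times the fraction of the ring that it newly covers at time~$t$. Its average over $y$ is
$$
\av\delta^y(t)=e^{h_s(t)}(1-p_{s-}(t))\,a(t-r)/\L .
$$
The drift of $F$ between jumps is $-\s U_{r-1}\av\delta^y$, and that of $F^*$ is $-\s Y_{r-1}\delta^*$. So both are compensated sums of their jumps.

Let $\zeta$ be the first time $s$ at which $|\w_s-\w|\ge\w/8$, or at which $s\le s_*$ and $|w(F_s)-\w|\ge\w/8$. Put $\bar s:=\zeta\wedge s_*$.

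\begin{lemma}\label{apriori}
We have $\|F_0-F_0^*\|_0\lesssim1/N$ and $\PP[\zeta<\infty]\le N^{-2}$. For $0\le s\le\bar s$ and $r=\lceil s\rceil$, we have $F_s,F_s^*\in\DD_r'$ and
\begin{equation}\label{wFstar}
w(F_s^*)=\w_s+\tO(N^{-10}).
\end{equation}
If also $s>0$, then
\begin{equation}\label{jumps}
Z_s\lesssim m_r,\qquad \s Y_{r-1}\le2\h m_r,\qquad \|\delta^y\|_r,\ \|\delta^*\|_r\le20Q^2/m_r,
\end{equation}
and $F_{s-}$, $F_{s-}+\delta^y$, $F^*_{s-}$ and $F^*_{s-}+\delta^*$ all lie in $\DD'_r$.
\end{lemma}

\begin{proof}
For integers $0\le j\le\bar s$, (\ref{Wbounds}) gives $Z_j\le N\l^j\w_j\le2m_j$, and hence the bound on $\s Y_{r-1}$. The number of arrivals in $(r-1,s]$ is at most $\l^r|\w_s-\w_{r-1}|/\theta_0+\s Y_{r-1}\lesssim m_r$.

It follows that $p_s,p^*_s,h_s$ and $h^*_s$, which are nondecreasing in~$t$, are all $\tO(x_{t\wedge r})$. In particular, $e^{h_s}\le2$ if $c_3$ is large. Summation by parts shows that each of the four has norm $\|\cdot\|_r\lesssim1+\h H\lesssim1$. Hence $\|F_s\|_r,\|F^*_s\|_r\lesssim1$, with constants depending only on~$c_1$. We choose $c_2$ so that these norms are at most $Q^{c_2}-2$.

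The newly covered fraction is $\delta^*(t)$ minus the part of the new arc that is already covered. Both terms are nondecreasing in~$t$, vanish for $t<r$, and are at most $4Q^2/N$, by~(\ref{Hbounds}). This gives the last bound in~(\ref{jumps}). Since $m_r\ge K$, that bound is at most $1/50$ if $c_1$ is large.

For~(\ref{wFstar}), first extend the sum defining $w$ to all $t\ge0$. An island of age $j$ at time~$0$ contributes $\{a(t+j)-\s a(t-1)a(j-1)\}/\L$ to $F_0^*(t)$. By~(\ref{malthus}), its contribution to the extended $w$ is $\alpha\{b(j)+2k/\h\}/\L$. This equals $\theta_0$ if $j=0$, and $(\l-\s)\theta_0$ otherwise, so the total is~$\w$. Likewise, the extended value of $w(\delta^*)$ is $\theta_0\l^{-r}$, which is the jump of $\w_s$. Thus the extended value of $w(F_s^*)$ is exactly $\w_s$. For $t>H$ we have $\D F^*_s(t)\lesssim\h x_r$, so those terms contribute $\tO(\l^{-H})=\tO(N^{-10})$.

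On $\GG'$ we have $p_0=p_0^*$ and $h_0=h_0^*$, so that
$$
F_0-F_0^*=p_0(e^{h_0}-1)-(e^{h_0}-1-h_0).
$$
This is a difference of nondecreasing sequences of size $\tO(N^{-2})$, and so has norm $\tO(1/N)$. In particular, $|w(F_0)-\w|\lesssim\w/N$. The assertions about $\DD'_r$ now follow from the definition of~$\zeta$.

Finally, up to time $\bar s$ the martingale $w(F_s)$ has jumps of size at most $20Q^2\w/K$. Its predictable variation is at most
$$
\sum_{r\ge1}2\h m_r(20Q^2\w/m_r)^2\le800Q^4\w^2/K .
$$
For $c_1$ large, (\ref{freedman}) and Lemma~\ref{growth} give the bound on $\PP[\zeta<\infty]$.
\end{proof}

The next lemma shows that, in generation $r$, the two processes differ by a relative amount of order $x_r$ in mean.

\begin{lemma}\label{ghosts}
For $0<s\le s_*$ and $r=\lceil s\rceil$,
\begin{gather}
\av\|\delta^y-\delta^*\|_r\lesssim1/N\quad\hbox{on }\{s\le\zeta\},\label{g1}\\
\EE\{\s(Y_{r-1}-U_{r-1});\ \zeta>r-1\}\lesssim\h m_rx_r,\label{g2}\\
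\EE\|F_{s\wedge\zeta}-F^*_{s\wedge\zeta}\|_r\lesssim x_r.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
Say that two islands \emph{collide} if their arcs meet at time~$H$. A new island of generation $r$ collides with $\tO(m_r/N)=\tO(x_r)$ earlier ones on average. If it collides with none, then $\delta^y=e^{h_s}\delta^*$, and so $\|\delta^y-\delta^*\|_r\lesssim x_r/m_r$. In any case, $\|\delta^y-\delta^*\|_r\lesssim1/m_r$. Since $x_r/m_r=1/N$, this proves~(\ref{g1}).

Put $\xi_j:=\EE\{\s(Y_j-U_j);\ \zeta>j\}$. The mean number of ghosts in generation $i$, on $\{\zeta>i-1\}$, is $\xi_{i-1}$. The mean number of islands involved in collisions by time $j\wedge\zeta$ is $\tO(m_jx_j)$. A real island that is involved in none contributes equally to $Y_j$ and to~$U_j$. Therefore
$$
\xi_j\le(\KK\xi)_j+\tO(\h m_jx_j).
$$
The operator $(I-\KK)^{-1}$ is convolution with the mean generation sizes of the original branching process. These are $1$ at lag~$0$ and at most $\h\l^i$ at lag $i\ge1$. As $m_jx_j$ is proportional to $\l^{2j}$, we obtain $\xi_j\lesssim\h m_jx_j$, which gives~(\ref{g2}).

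The difference $F-F^*$ is its initial value plus a compensated sum of jumps. These are $\delta^y-\delta^*$ for real islands, and $-\delta^*$ for ghosts. By the triangle inequality, the left hand side of~(\ref{g3}) is
$$
\tO\Big(\frac1N+\sum_{j=1}^r\Big\{\frac{\h m_j}N+\frac{\xi_{j-1}}{m_j}\Big\}\Big)
=\tO\Big(\frac1N+\h\sum_{j=1}^rx_j\Big)=\tO(x_r).
$$
\end{proof}

Now fix a function $g:\ZZ\to[-1,1]$ that is constant on $t\le0$ and vanishes on $t>H$, and define
$$
\Psi(F):=\sum_{t=0}^Hg(t)\D v_t[F],\qquad \psi(w):=\sum_{t=0}^Hg(t)\D v_t^*(w).
$$
By Lemma~\ref{flow}, $|\Psi|\le3$ on each $\DD_r$. Also $\EE g(D^*)=\EE\psi(\w_\infty)$.

The following proposition is the central step. The noise in generation $r$ affects a smooth function by an amount of order $\h/m_r$. Lemma~\ref{ghosts} changes this effect only by the proportion $x_r=m_r/N$.

\begin{proposition}\label{compare}
We have
\begin{equation}\label{stepA}
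\EE\Psi(F_{\bar s})-\EE\Psi(F^*_{\bar s})\lesssim1/N .
\end{equation}
Furthermore, if $B$ is analytic, with $|B|\le M_r$ on $\DD_r$ for $0\le r\le s_*$, then
\begin{equation}\label{stepB}
\EE B(F^*_{\bar s})\lesssim M_0+\h\sum_{r=1}^{s_*}M_r/m_r .
\end{equation}
\end{proposition}

\begin{proof}
With $r=\lceil s\rceil$, Dynkin's formula gives
\begin{align*}
\EE B(F_{\bar s})&=B(F_0)+\EE\int_0^{\bar s}\s U_{r-1}\av R_B(F_s,\delta^y)\,ds,\\
\EE B(F^*_{\bar s})&=B(F^*_0)+\EE\int_0^{\bar s}\s Y_{r-1}R_B(F^*_s,\delta^*)\,ds .
\end{align*}
The second identity, with Lemma~\ref{cauchy} and~(\ref{jumps}), gives~(\ref{stepB}). For~(\ref{stepA}), take $B=\Psi$ and subtract. The initial values differ by $\tO(1/N)$. By Lemma~\ref{cauchy} and~(\ref{g1}), the integrands differ by
$$
\tO\Big(\h m_r\Big\{\frac{\|F_s-F_s^*\|_r}{m_r^2}+\frac1{m_rN}\Big\}+\frac{\s(Y_{r-1}-U_{r-1})}{m_r^2}\Big).
$$
By (\ref{g2}) and~(\ref{g3}), the expectation of this quantity on $\{s\le\zeta\}$ is $\tO(\h/N)$. It remains to note that $\h s_*\lesssim1$.
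\end{proof}

At time $s_*$, the ball about $P$ is large enough to be reached by a short exploration from~$P'$.

\begin{lemma}\label{late}
On $\{\zeta>s_*\}$, we have $\EE\{g(D)\mid\FF_{s_*}\}=\Psi(F_{s_*})+\tO(x_{s_*}^{-2}/N)$.
\end{lemma}

\begin{proof}
Write $s=s_*$, and let $J(y)$ be the time at which $y$ is first covered by the real islands that have arrived by time~$s$. Then $J$ is at least the shifted distance from~$P$, with equality on~$A_s$, and $J$ changes by at most $1$ along a lattice edge. The shortcuts with both ends outside $A_{s-1}$ have not been examined. Let $d'$ be the distance in the graph formed by these shortcuts and the lattice. A geodesic from $P$ does not return to $A_s$ after leaving it, and so $D=\min_y\{J(y)+d'(y,P')\}$.

Construct the $d'$-balls about $P'$ from islands as before, but discard at birth any child whose centre lies in~$A_{s-1}$. Then $D$ is the minimum of $j+J(y)$ over the real islands, where $j$ is the generation and $y$ the centre. Strictly, vertices of $A_{s-1}$ should have no children. However, if such a vertex is reached at step~$j$, the minimum is already at most $j+s-1$, whereas later islands give values exceeding $j+s$. So we may allow them children. Let $\widetilde D$ be the same minimum taken over real islands and ghosts together, and put $\tilde v_t:=\PP[\widetilde D\le t\mid\FF_s]$.

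We first identify $\tilde v$. Let $\bar v_t:=|A_{t\wedge(s-1)}|/\L$ for $t\ge0$; summation by parts gives $h_s=\KK\bar v$. The probability that the first centre lies outside $A_{s-1}$ and that $\widetilde D\le t$ is $\tilde v_t-\bar v_t$. Decomposing according to the children of the first island, we obtain
$$
1-\tilde v_t=(1-p_s(t))\exp\{-(\KK(\tilde v-\bar v))_t\}=(1-F_s(t))\exp\{-(\KK\tilde v)_t\}.
$$
Hence $\tilde v=v[F_s]$, and $\EE\{g(\widetilde D)\mid\FF_s\}=\Psi(F_s)$.

It remains to compare $D$ with $\widetilde D$. Let $t_0$ be the first time with $x_t\ge1$. By Lemmas \ref{laplace} and~\ref{flow}, $\tilde v_{t_0}-\bar v_{t_0}\ge1/10$. Let $\t'$ be the first generation at which the backward process has at least $K$ islands. In the next $\lceil1/\h\rceil+1$ steps, these islands have a Poisson number of children with mean at least~$K$, before discarding. Each child independently has probability at least $1/10$ of being kept and of having its own value of $\widetilde D$ at most~$t_0$. So, except with probability $e^{-K/10}$,
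$$
\widetilde D\le\t'+L+s,\qquad\hbox{where } L:=t_0-s+\lceil1/\h\rceil+1 .
$$
On this event, islands born after generation $(\t'+L)\wedge H$ cannot affect $g(\widetilde D)$.

The overshoot at $\t'$ is bounded as in Lemma~\ref{growth}, and thereafter the process is dominated by one without discarding. By that lemma, except with probability $2N^{-3}$, the number of islands born by generation $\t'+L$ is $\tO(\l^L)=\tO(1/x_s)$. Given the genealogy, the centres are independent, and each is uniform on a set of at least $\L/2$ vertices. So the probability that two of the relevant arcs meet by step $H$ is $\tO(x_s^{-2}/N)$. If none do, there are no ghosts among these islands, and $g(D)=g(\widetilde D)$.
\end{proof}

From here on, implied constants may depend on $c_3$. We have $x_{s_*}^{-2}\le\l^2Q^{2c_3/\g}$. If $\g\ge1/4$, this is $\tO(1)$. If $\g<1/4$ and $C\ge4c_3$, then $Q^{2c_3/\g}\le N^{1/2}\le N^{1-2\g}$. In either case,
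\begin{equation}\label{estar}
x_{s_*}^{-2}/N\lesssim\e_*:=N^{-1}+N^{-2\g}.
\end{equation}

\begin{proposition}\label{reduction}
We have
$$
\EE g(D)-\EE g(D^*)=\EE\{\Psi(F^*_{\bar s})-\psi(w(F^*_{\bar s}))\}+\tO(\e_*).
$$
\end{proposition}

\begin{proof}
By Lemmas \ref{apriori} and~\ref{late} and by~(\ref{stepA}), $\EE g(D)=\EE\Psi(F^*_{\bar s})+\tO(\e_*)$. Next,
$$
\EE g(D^*)=\EE\psi(\w_\infty)=\EE\psi(\w_\zeta)+O(N^{-2}).
$$
The function $\psi$ is analytic and bounded by $2$ on the disc $|w-\w|\le\w/2$. Taylor's expansion and the martingale property thus give
$$
\EE\psi(\w_\zeta)-\EE\psi(\w_{\bar s})\lesssim\w^{-2}\EE(\w_\zeta-\w_{\bar s})^2\lesssim1/m_{s_*}\lesssim\e_* .
$$
Finally, (\ref{wFstar}) allows us to replace $\w_{\bar s}$ by $w(F^*_{\bar s})$.
\end{proof}

We can now prove the main estimates. They are stated on the original clock, and for the original shortcut probability $\s/\L$.

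\begin{theorem}\label{upper}
$\dtv(\law(D),\law(D^*))\lesssim N^{-\g}$.
\end{theorem}

\begin{proof}
Consider first the Poisson version, conditional on $\FF_\t$ and on $\GG'$. Apply (\ref{stepB}) to $B=\Psi-\psi\circ w$. By~(\ref{flow1}), we can take $M_r\lesssim x_r^\g$. Since $x_r\ge1/N$, we have $x_r^\g/m_r=x_r^{\g-1}/N\le N^{-\g}$. Also $M_0\lesssim N^{-\g}$. Proposition~\ref{reduction} therefore gives
$$
\EE g(D-\t)-\EE g(D^*-\t)\lesssim N^{-\g},
$$
uniformly in $g$. Now $\PP[D^*\le\t]\le\w\lesssim1/N$, and $\PP[D^*>\t+H]\le\phi(x_H/2)+N^{-2}\lesssim N^{-2}$. Taking $g$ to be the indicators of $t\le0$ and of $t\le H$ shows that the corresponding probabilities for $D$ are $\tO(N^{-\g})$. So the conditional laws are $\tO(N^{-\g})$ apart in total variation. As $\PP[\GG']=1-\tO(1/N)$, the same holds unconditionally.

The Poisson version is obtained from the original network by deleting each shortcut independently, with probability at most $\s/\L$. Deletion cannot decrease distances. For any fixed $T\lesssim1/\h$, consideration of a single geodesic shows that
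\begin{equation}\label{depoisson}
\PP[\hbox{the original distance is at most $T$, and is changed}]\le\s T/\L\lesssim1/N .
\end{equation}
Take $T$ to be an upper bound for $\t+H$ on $\GG$. Both distances exceed $T$ with probability $\tO(N^{-\g})$, and the theorem follows.
\end{proof}

In the lower tail, the same argument isolates the leading term of the error.

\begin{theorem}\label{parity}
There is an absolute constant $c$ such that, for all integers $T\ge0$ with $\theta_T\le Q^{-c}$,
$$
\PP[D\le T]-\PP[D^*\le T]=-\frac{\l_2^{T+2}}{(\l-\l_2)N}+\tO\Big(\frac{\theta_T\kappa^T}N+\e_*\Big).
$$
\end{theorem}

\begin{proof}
Since $T\le H/10$, (\ref{depoisson}) allows us to use the Poisson version. On $\GG'$, we claim that
\begin{multline}\label{local}
\PP[D\le T\mid\FF_\t]-\PP[D^*\le T\mid\FF_\t]\\
=\EE\{S_T/\L-\theta_TW\mid\FF_\t\}+\tO(\theta_T\kappa^T/N+\e_*).
\end{multline}
If $\t>T$, both probabilities and the conditional expectation are $\tO(1/N)$. Otherwise, put $t:=T-\t$. Then $x_t=\theta_TW_\t\lesssim\theta_T$, so that $x_t\le Q^{-c_0}$ if $c$ is large. Use Proposition~\ref{reduction} with $g$ the indicator of $(-\infty,t]$, and apply (\ref{stepB}) to
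$$
B(F)=v_t[F]-v_t^*(w(F))-\cE_t(F).
$$
By~(\ref{flow2}), we can take $M_r\lesssim\theta_Tx_r\kappa^T$, so that $\EE B(F^*_{\bar s})\lesssim\theta_T\kappa^T/N$. Because $\cE_t$ is linear, $\EE\cE_t(F^*_{\bar s})=\cE_t(F_0^*)$. The sequence $\EE\{S_{\t+\cdot}\mid\FF_\t\}/\L$ solves $u=F_0^*+\KK u$, and hence equals $G*\D F_0^*$. By~(\ref{wFstar}), $\l^tw(F_0^*)=\theta_TW_\t+\tO(N^{-9})$. This proves~(\ref{local}).

Off $\GG'$, we use $S_T/\L\le a(T)\l^TW_T/\L\lesssim W_T$. The expectation of $W_T+W$ over $\GG\setminus\GG'$ is $\tO(1/N)$, since $W_j\lesssim1$ on $\GG$ for $j\le\t$. Its expectation over the complement of $\GG$ is $O(N^{-3/2})$, by the Cauchy--Schwarz inequality. We can thus take expectations in~(\ref{local}). Finally, $\s\EE S_T=\s(G*b)_T=G_{T+1}-1$, so that
$$
\EE S_T/\L-\theta_T=-\frac1N\Big\{1+\frac{\l_2^{T+2}}{\l-\l_2}\Big\}.
$$
\end{proof}

\begin{corollary}\label{lower}
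$\sup_T|\PP[D\le T]-\PP[D^*\le T]|\ge Q^{-C}N^{-\g}$.
\end{corollary}

\begin{proof}
We have $\PP[D\le0]=\s/N$, whereas
$$
\PP[D^*\le0]\ge\theta_0-2\theta_0^2\ge(\s+\tfrac12)/N .
$$
So the supremum is always at least $1/(2N)$, which suffices if $\g=1$.

If $\g<1$, let $T$ be the largest integer with $\theta_T\le Q^{-c'}$. The leading term in Theorem~\ref{parity} has modulus at least $\kappa^T/(QN)$. For $c'$ a large enough constant, the first error term is at most half of this. Since $\kappa^T=\l^{T(1-\g)}\ge Q^{-c'-2}N^{1-\g}$, the supremum is at least
$$
Q^{-c''}N^{-\g}-Q^{c''}(N^{-1}+N^{-2\g})
$$
for some constant $c''$. The term in $N^{-2\g}$ is negligible, because $N^\g\ge Q^C$. The term in $N^{-1}$ can be absorbed if $N^{1-\g}\ge4Q^{2c''}$. If this inequality fails, the bound $1/(2N)$ suffices.
\end{proof}

It remains to treat the binomial form of the branching process.

\begin{lemma}\label{binomial}
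Let $\widehat W$ be the martingale limit when the births are ${\rm Bi}(\L Y_t,\s/\L)$. Replacing $W$ and $W'$ in~(\ref{Dstar}) by independent copies of $\widehat W$ changes $\law(D^*)$ by $\tO(1/N)$ in total variation.
\end{lemma}

\begin{proof}
For each vertex common to the two processes, couple its ${\rm Bi}(\L,\s/\L)$ and $\Po(\s)$ numbers of children, so that the mean absolute difference is at most $\s^2/\L$. On $\GG$, only $\tO(1/\s)$ vertices reproduce before time~$\t$. So the processes agree up to $\t$, except with probability $\tO(1/N)$.

Suppose that they do, and condition on this history. By~(\ref{Wbounds}), the mean number of unmatched children of common vertices in generation $\t+r$ is at most $(\s/\L)\h\l^{\t+r}W_\t$. Each, with its descendants, contributes $\l^{-\t-r}$ in mean to one of the two martingales. Hence $\EE|W_{\t+H}-\widehat W_{\t+H}|\lesssim W_\t/N$. The later increments of each martingale have total variance at most $\l^{-H}W_\t^2$. Thus $\EE|W-\widehat W|\lesssim W_\t/N$, and Lemma~\ref{growth} gives
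$$
\EE\min\{1,|W-\widehat W|/W\}\lesssim1/N .
$$
Now $D^*$ is a function of $X/(WW')$, where $X$ is an independent standard exponential variable. The laws of $X/w$ and $X/\hat w$ are at most $|w-\hat w|/w$ apart in total variation. It only remains to replace $W$ and $W'$ in turn.
\end{proof}

Theorem~\ref{upper} therefore carries over to $\widehat W$. So does the proof of Corollary~\ref{lower}: its first part uses only $\EE\widehat W=1$ and $\EE\widehat W^2\le2$, and its second part allows an error $\tO(1/N)$. Taking $C$ larger than all the constants encountered completes the proof of Theorem~\ref{main}.

\end{document}
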